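# UNIVERSAL FINITE-SIZE-SCALING FUNCTIONS ON LIMIT-PERIODIC LATTICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero-field finite-size-scaling functions of the Ising ferromagnet are universal on a class of nonperiodic planar lattices. Neither weak modulation nor exact solvability is assumed. The class contains the half-hex tiling with the same coupling on every bond. The excess free energy, the response to antiperiodic boundary conditions and the correlation length converge to the functions of the homogeneous model. The lattice enters through one metric factor, and $\nu=1$.

## 1. Introduction

Okabe and Kikuchi [1] found by Monte Carlo simulation that regular and quasiperiodic lattices share their Ising finite-size-scaling functions, up to the metric factors proposed by Privman and Fisher [2]. Their nonperiodic lattices carry a uniform coupling.

Rigorous results have required additional structure. Ferdinand and Fisher [3] solved the square torus, and the critical finite-size correction is known for all periodic graphs [4,5]. Conformal invariance is known on periodic graphs, and on graphs with a suitable s-embedding [6,7]. Spin correlations are universal on isoradial graphs, including Penrose tilings, when the couplings are tuned to the angles [8]. Luck's criterion [9] predicts when aperiodicity is irrelevant. It has been confirmed for layered models [10] and for weak quasiperiodic modulation [11], and weak random bonds have recently been treated as well [12]. We know of no proof for a planar substitution tiling with uniform coupling, which has neither a small parameter nor a solvable structure.

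In this article we give such a proof, in zero field, for limit-periodic lattices of Toeplitz type. We first bound the Kac–Ward determinant independently of the unit cell. Correlation inequalities then show that the aperiodic defects, however strong, lose their influence at large scales. Finally, an exact decimation produces the metric factor.

## 2. Universal scaling functions for Toeplitz lattices

Let $\Lambda$ be the square or triangular lattice with unit cell area, and let $\varrho$ be the rotation by $\pi/2$ or $\pi/3$, respectively. Take a connected, locally finite planar graph with couplings $J_e>0$, invariant under $\Lambda$ and $\varrho$. Suppose the origin lies in a face bounded by a simple cycle of $d$ vertices. The translates of this face by $v\in\Lambda$ are called *holes*.

A *filling* of a hole is a set of noncrossing chords, at most one for each pair of its vertices, with couplings in $[0,J_{\max}]$. A chord may double a boundary bond.

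Fix an integer $b\ge2$. The hole $v$ has *level* $n$ if $v\in b^n\Lambda\setminus b^{n+1}\Lambda$. Fill the holes of finite level in a $\varrho$-invariant way, so that the filling depends only on $n$ and on $v$ modulo $b^{n+1}\Lambda$. Fill the hole at the origin arbitrarily. We call the result a *Toeplitz lattice*. The fillings at different levels need not be related, and $J_{\max}$ need not be small.

The half-hex tiling is an example with $b=2$. It is the honeycomb lattice with one long diagonal in each hexagon. The direction of the diagonal is given by the class of $v/2^n$ in $\Lambda/2\Lambda$ [13, Eq. (1)]. It is an aperiodic substitution tiling with pure point diffraction.

Let $\mathcal G_n$ be the lattice in which only the levels below $n$ are filled. Let $\mathcal G_n(g)$ have the filling $g$ in all the other holes. These approximants have period $L=b^n$, and we take one period as our torus. We always rescale the period lattice to $\Lambda$.

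On a torus, let $Z_h$ be the sum of $\prod\tanh\beta J_e$ over even subgraphs of homology class $h\in\Lambda/2\Lambda$, and put $Z=\sum_hZ_h$. The three nontrivial characters $\alpha$ give

$$W_\alpha=Z^{-1}\sum_h\alpha(h)Z_h ,$$

the ratios of antiperiodic to periodic partition functions.

Let $P(k)$ be the Kac–Ward determinant with Bloch multipliers $e^{ik\cdot v}$, and let $\Lambda^*$ be the reciprocal lattice. At the four half-periods $s\in\frac12\Lambda^*/\Lambda^*$ we have $P(s)=Q_s^2$ [14], where

$$Q_0=2Z_0-Z,\qquad Q_s=Z-2Z_{h(s)}\ \ (s\ne0),\qquad 2Z=\sum_{s\ne0}Q_s-Q_0 .\tag{1}$$

Here $h(s)$ is the nonzero class with $e^{is\cdot h}=1$. We write $\langle\cdot\rangle$ for the average over the Brillouin zone $\Omega$, and $k^2=k\cdot k$ also for complex $k$.

The universal function is the massive fermion determinant [3,15],

$$\Phi_m(k)=e^{-k^2/4\pi}(k^2+m^2)\prod_{q\in\Lambda^*\setminus0}\frac{(k+q)^2+m^2}{q^2}\,e^{-m^2/q^2}.\tag{2}$$

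The product converges when its factors are grouped into $\varrho$-orbits. For real $m$ let $\mathcal Q_s=\Phi_m(s)^{1/2}$, where $\mathcal Q_0$ is given the sign of $m$. Put $\mathcal Z(m)=\frac12(\sum_{s\neq0}\mathcal Q_s-\mathcal Q_0)$.

To define a correlation length, choose a basis $v_1,v_2$ of $\Lambda$ and repeat the torus $R$ times along $v_1$. Let $Z^\pm$ be its partition functions with periodic and antiperiodic conditions in that direction. Define $\xi$ by

$$\frac{Z^+-Z^-}{Z^++Z^-}=e^{-R/\xi+o(R)} .$$

Thus $1/\xi$ is the gap between the spin-even and spin-odd sectors, and $\xi$ is measured in periods.

**Theorem.** *Every Toeplitz lattice has constants $T_c>0$ and $C_1>0$ with the following property. Let $n\to\infty$ and $C_1(T-T_c)L\to m\in\mathbb R$. Then on the tori of $\mathcal G_n(g_n)$, for arbitrary fillings $g_n$,*

$$\frac{P(k)}{Z^2}\to\frac{\Phi_m(k)}{\mathcal Z(m)^2}\quad\text{locally uniformly in }k,\qquad \frac{Q_s}{Z}\to\frac{\mathcal Q_s(m)}{\mathcal Z(m)} .$$

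*In particular the three ratios $W_\alpha$ have universal limits. If $f$ is the bulk value of $\log Z$ per period of the approximant, then*

$$\log Z-f\to\log\mathcal Z(m)-\tfrac12\langle\log\Phi_m\rangle .$$

*In the coordinates $(k\cdot v_1,k\cdot v_2)$,*

$$\frac1\xi\to\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{\Phi_m(\theta,\pi)}{\Phi_m(\theta,0)}\,d\theta+\frac{\max(m,0)}{|v_2|}.$$

*The infinite lattice is spontaneously magnetized for $T<T_c$ and not for $T>T_c$.*

## 3. The determinant for an arbitrary unit cell

We use the following known facts about periodic planar ferromagnets.

**(F1)** [14] The function $P$ is even, and positive on $\mathbb R^2\setminus\Lambda^*$. It has degree at most two in each $\tanh\beta J_e$. For a sublattice $\Lambda'$, the covering torus has determinant $\prod_{q\in\Lambda'^*/\Lambda^*}P(k+q)$. Also $f=\frac12\langle\log P\rangle$. The ratio $\delta=Q_0/Z$ is positive above, zero at, and negative below the critical temperature.

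**(F2)** [14,16] Up to a constant, $P$ is the determinant of the Kasteleyn matrix $K$ of a bipartite graph. Each bond becomes a rectangle. Its sides parallel to the bond have weight $\sin\theta_e$ and the others have weight $\cos\theta_e$, where $\tan(\theta_e/2)=\tanh\beta J_e$. The rectangles are joined by *corner edges* of weight one, one for each corner of each face.

**(F3)** [17,18] The curve $P=0$ is a Harnack curve. Each torus $\operatorname{Im}k=y$ meets it in at most two points, and its nonreal points are conjugate transversal intersections. The function $R(y)=\langle\log|P(\cdot+iy)|\rangle$ is convex. Its gradient maps any set to a set of at most a fixed multiple of its area.

**(F4)** [17] By Kasteleyn's formula, the sum of the moduli of the dimer terms of $P$ at $\operatorname{Im}k=y$ is at most $2\max_s|P(s+iy)|$.

Since $W_\alpha>0$, we have $Z_h\le Z_0$. Hence (1) gives, for $s\ne0$,

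$$|Q_0|\le Q_s\le Z\le2\max_{s'\ne0}Q_{s'},\qquad 2\delta=\sum_\alpha W_\alpha-1 .\tag{3}$$

**Lemma 1.** *Over all $\varrho$-invariant periodic ferromagnets, the functions $p=P/Z^2$ are uniformly bounded on each strip $|\operatorname{Im}k|\le r$. Every limit $p$ of such functions is positive on $\mathbb R^2\setminus\Lambda^*$. If it vanishes at $0$, then $p(k)=ck^2+O(|k|^4)$ with $c>0$.*

*Proof.* The function $R$ is convex and $\varrho$-invariant, so it is minimal at $0$. Let $|y_0|=r$ and $H=R(y_0)-R(0)$. The convex hull of any $\varrho$-orbit on the circle $|y|=2r$ contains $y_0$. Therefore $R\ge R(0)+H$ on that circle.

The gradient image of the disc of radius $2r$ thus contains the disc of radius $H/2r$. By (F3), $H\le Cr^2$. Convexity then gives

$$|\nabla R(y)|\le C|y| .\tag{4}$$

Write $P=P(z,w)$ in a basis of $\Lambda$, with $y_1=\log|z|$ and $y_2=\log|w|$. Let $\nu$ be the winding number of $P(\cdot,w)$ on the circle $|z|=e^{y_1}$. Its mean over $\arg w$ is $\partial_1R$. For generic $y$, it is either constant in $\arg w$ or jumps by one at two conjugate points $w_0,\bar w_0$. Hence

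$$|\nu-\partial_1R|\le1,\qquad \arg w_0\equiv\pm\pi\,\partial_1R\pmod\pi .\tag{5}$$

The same holds with $z$ and $w$ exchanged. We draw three conclusions.

First, for $|y_2|\le r$, the polynomial $P(\cdot,w)$ has at most $C(1+r+\rho)$ roots with $|\log|z||<\rho$. Factorizing it shows that the maximum of $\log|P(\cdot,w)|$ on a circle with $|y_1|\le r$ exceeds the mean by at most $C(r)$. Repeating this in $w$ and using (4), we get $\log|P|\le R(0)+C(r)$ on the strip. By (F4), $e^{R(0)}\le2Z^2$. This proves the bound, and by (3) no limit is identically zero.

Second, (4) and (5) show that every zero of $P$ satisfies

$$\operatorname{dist}(\operatorname{Re}k,\tfrac12\Lambda^*)\le C|\operatorname{Im}k| .$$

By Hurwitz's theorem, a limit $p$ can have real zeros only at half-periods.

Third, $|\nu|\le1$ when $|y|$ is below an absolute constant. So $P(\cdot,1)$ has at most two roots in a fixed annulus around the unit circle. Hence $p(\cdot,1)$ has at most two zeros on that circle, counted with multiplicity. Each of them is at least double, because $p\ge0$.

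If $p(s)=0$ for some $s\ne0$, then $p(0)=0$ by (3). In a basis where $s$ is $(z,w)=(-1,1)$, this gives too many zeros. A zero at $0$ is exactly double, and the Hessian there is isotropic by symmetry. ∎

Combining this with (F1), on any fixed finite cover of such a model we have

$$Q_s\asymp Z\quad(s\neq0),\qquad \delta_{\rm cover}\asymp\delta ,\tag{6}$$

with constants independent of the model.

We next label both the black and the white vertices of the dimer graph by corner edges. Then $K=1-U(k)$. By Kasteleyn's sign rule, the $2\times2$ blocks of $U$ are orthogonal up to Bloch phases. So $U(k)$ is unitary for real $k$, and $U(-k)=\overline{U(k)}$.

Place the Bloch phases away from an empty hole. Let $G(k)$ be the $d\times d$ block of $K^{-1}$ on its corners. Unitarity and analytic continuation give

$$G(k)+G(-k)^{\mathsf T}=1 .\tag{7}$$

**Lemma 2.** *Suppose also that the values $\beta J_e$ on the boundary of the hole stay in a compact subset of $(0,\infty)$. Then $p$ times any minor of $G$ is entire and uniformly bounded on each strip.*

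*Proof.* These functions are entire by Jacobi's formula for minors of an inverse.

Call a sequence of meromorphic functions *admissible* if it is a quotient of two locally bounded sequences of entire functions, with no subsequence of the denominators tending to zero. Sums and products of admissible sequences are admissible. An admissible sequence of entire functions is locally bounded: apply the maximum principle on small complex discs whose boundaries avoid the zeros of a limiting denominator. It therefore suffices to show that the entries of $G$ are admissible along any sequence of models.

The hole is a face of the dimer graph. Its boundary alternates between the corner edges $1,\dots,d$ and sides joining consecutive corners. Take any disjoint set of these edges. The product of $P$, their weights and the corresponding minor of $G$ is, up to sign, the sum of the dimer terms containing them. By (F4) and Lemma 1, this minor is admissible.

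This applies to all principal minors. With a suitable orientation, it also applies to $\det(G_{rr'})$ with $i\le r<j$ and $i<r'\le j$. In that determinant the cofactor of $G_{ij}$ is a principal minor. Its modulus is at least $2^{-d}$ for real $k$, because the Hermitian part of $G$ is $\frac12$, so we may divide by it. All the other entries have $|r-r'|<j-i$. Induction on $j-i$, together with (7), completes the proof. ∎

A filling $g$ subdivides corner edges and inserts new rectangles. The new vertices span a planar graph with a perfect matching, formed by the $\cos\theta$ sides. We can therefore eliminate them by a Schur complement.

This replaces $K$ by $K+Y_g$, where $Y_g$ is supported on the corners of the hole. It is independent of $k$ and analytic in the couplings. Thus

$$P_g=c_g\,P\det(1+Y_gG),\qquad c_g\asymp1 .\tag{8}$$

With several holes per cell, $Y$ is block diagonal. The new Green function of a hole that stays empty is its block in $G(1+YG)^{-1}$.

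For a single chord between corners $i$ and $j$, of weight $x=\tan(\theta/2)$, the elimination replaces a $2\times2$ unit block of $K$ by a rotation through $\pm\theta$. For real $k$ write $2G-1=A+iS$. By (7), $A$ is real, antisymmetric and even in $k$, while $S$ is real, symmetric and odd in $k$. Evaluating the $2\times2$ determinant gives

$$P_x/P=(1\pm xA_{ij})^2+x^2(S_{ij}^2-S_{ii}S_{jj}).\tag{9}$$

## 4. Irrelevance of the holes at the critical point

Let $g_\lambda$ be the filling that doubles each boundary bond by a chord of coupling $\lambda$.

**Lemma 3.** *(a) Each $W_\alpha$ is nonincreasing in each coupling. If a bounded number of the values $\beta J_{e'}$ vary in a compact subset of $(0,\infty)$, then $\partial W_\alpha/\partial J_e$ changes by at most a bounded factor.*

*(b) For a compact range of $\beta>0$ there is $\lambda_*$ with the following property. For $\lambda\ge\lambda_*$, replacing the fillings of any set of holes by $g_\lambda$ increases all two-point functions and decreases each $W_\alpha$.*

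*Proof.* (a) We use Ginibre's duplicated variables [19]. Let $\alpha_e=\pm1$ represent the twist, and let $\sigma_e$ be the product of the two spins on $e$. With $Z_{\rm sp}$ the spin partition function,

$$-Z_{\rm sp}^2\,\frac{\partial W_\alpha}{\partial(\beta J_e)}=\sum_\tau(1-\alpha_e\tau_e)\sum_\sigma\sigma_e\prod_{e'}e^{\beta J_{e'}(1+\alpha_{e'}\tau_{e'})\sigma_{e'}} .$$

The right side is a polynomial in the $\cosh2\beta J_{e'}$ and $\sinh2\beta J_{e'}$. It has nonnegative coefficients and degree at most one in each bond. Both claims follow.

(b) In the random-cluster model, two-point functions are connection probabilities. Also $W_\alpha$ is the probability that no open cycle has twist $-1$.

Whatever happens elsewhere, all chords of a given filling are closed with probability at least some $c_0>0$. For large $\lambda$, all chords of $g_\lambda$ are open with probability at least $1-c_0$.

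We can thus couple the heat-bath updates of a whole hole so that either the first filling is entirely closed or $g_\lambda$ is entirely open. This preserves the order of connectivities, as do the usual updates of all other bonds. The equilibrium measures are therefore ordered. ∎

The critical inverse temperatures of $\mathcal G_n$ decrease with $n$. Let $\beta_c=1/T_c$ be their limit. It is positive because degrees and couplings are bounded. Choose $\lambda_*$ for the range $[\beta_c/2,2\beta_c]$.

At $\beta_c$ we have $\delta\ge0$ for $\mathcal G_n$. For $\beta>\beta_c$, some $\mathcal G_{n'}$ with $n'>n$ is ordered. By Lemma 3(b), (3) and (F1), so is $\mathcal G_n(g_{\lambda_*})$. By continuity, $\delta\le0$ for $\mathcal G_n(g_{\lambda_*})$ at $\beta_c$.

The next proposition is the nonperturbative step.

**Proposition 4.** *At $\beta_c$, on every fixed finite cover of the torus of $\mathcal G_n(g)$, we have $\delta\to0$ as $n\to\infty$. This holds uniformly in $g$, and also for $g=g_{\lambda_*}$.*

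*Proof.* By Lemma 3(b) and (6), it suffices to treat the fillings $g_\lambda$ on a single cover. Take the $b\times b$ cover of $\mathcal G_n$. Put $g_{\lambda_1}$ in the hole at the origin and $g_{\lambda_2}$ in the other $b^2-1$ holes.

Normalize $P$, $Q_0$ and $Z$ by the appropriate power of $Z$ at $\lambda_1=\lambda_2=0$. They are then bounded polynomials of bounded degree in the $\tanh\beta_c\lambda_i$, by Lemma 1. Pass to a subsequence along which they converge. Call the limits of $P$, $Q_0$ and $Q_0/Z$ respectively $p$, $D$ and $\delta$. We must show that $\delta(\lambda,\lambda)\equiv0$.

Suppose not. Since $\delta(0,0)\ge0\ge\delta(\lambda_*,\lambda_*)$, the function $\delta$ is not constant on the diagonal. By Lemma 3(a) and (3), its derivative along the diagonal is then negative everywhere. On the diagonal all $b^2$ holes are equivalent, so both $\partial_1\delta$ and $\partial_2\delta$ are negative there.

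Let $\lambda_c\in[0,\lambda_*]$ be the zero of $\delta$ on the diagonal. In the quadrant $\lambda_1,\lambda_2>\lambda_c$ we have $\delta<0$, so $p>0$ on $\mathbb R^2$ by Lemma 1. Hence $F=\frac12\langle\log p\rangle$ is analytic in the quadrant. It is the limit, with derivatives, of the corresponding functions at level $n$.

Now put the same periodic models on one large torus of side $b^N$. Let $E_n(\lambda_1,\lambda_2)\in[0,d]$ be the expectation of $\sum\sigma_e$ over the boundary of the hole at the origin. For $\lambda_1>\lambda_2>\lambda_*$, Griffiths' inequality and Lemma 3(b) give

$$E_n(\lambda_1,\lambda_1)\ge E_n(\lambda_1,\lambda_2)\ge E_{n+1}(\lambda_1,\lambda_1).$$

The second step replaces $g_{\lambda_2}$ by the true fillings of level $n$. Therefore

$$\sum_{n<N}\big[E_n(\lambda_1,\lambda_1)-E_n(\lambda_1,\lambda_2)\big]\le d ,\tag{10}$$

and every term is nonnegative.

Let $N\to\infty$. For large $n$ in our subsequence, convexity shows that $\beta_cE_n$ tends to the $\lambda_1$-derivative of the bulk value of $\log Z_{\rm sp}$ per cell. That quantity differs from $\frac12\langle\log P\rangle$ by a function of $\lambda_1$ plus a function of $\lambda_2$.

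By (10) the differences are summable in $n$, so $\partial_1F(\lambda_1,\lambda_1)=\partial_1F(\lambda_1,\lambda_2)$. Hence $\partial_1\partial_2F=0$ on an open set, and by analyticity in the whole quadrant.

On the other hand, near $(\lambda_c,\lambda_c)$ Lemma 1 gives, for $k\in\Omega$,

$$p\asymp D^2+k^2,\qquad \partial_ip=O(|D|+k^2),\qquad \partial_1\partial_2p=2\,\partial_1D\,\partial_2D+O(|D|+k^2).$$

It follows that

$$\partial_1\partial_2F=\tfrac12\Big\langle\frac{\partial_1\partial_2p}{p}-\frac{\partial_1p\,\partial_2p}{p^2}\Big\rangle=\partial_1D\,\partial_2D\,\langle1/p\rangle+O(1).$$

At $(\lambda_c,\lambda_c)$ the product $\partial_1D\,\partial_2D$ is positive, and $\langle1/p\rangle$ diverges as this point is approached. This is a contradiction. ∎

Fix a half-period $k_0\ne0$ and put $G^0=G(k_0)$.

**Proposition 5.** *For $\mathcal G_n$ at $\beta_c$, $p\,(G-G^0)\to0$ uniformly on strips. Moreover $(1+Y_gG^0)^{-1}$ is bounded, uniformly in $g$ and in large $n$.*

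*Proof.* On any fixed cover, $W_\alpha$ for the filling $g$ lies between its values for the empty filling and for $g_{\lambda_*}$. By Proposition 4 and (3), $\sum_\alpha W_\alpha\to1$ for both of these. So each $W_\alpha$, and hence each $Q_s/Z$, is asymptotically independent of $g$.

A filling can only increase $Z$. Thus (6) and (8) give $\det(1+Y_gG^0)\ge c>0$. With Lemma 2, this proves the second claim.

For the first claim, pass to a subsequence along which $p$ and $pG$ converge, and work with the limit. Take $g$ to be a single chord of small weight $x$, and fix a sublattice $\Lambda'$. By the previous argument and (F1), the product of (9) over all $k\equiv s\pmod{\Lambda'^*}$ is the same for the three nonzero half-periods $s$ of $\Lambda'^*$.

Take logarithms. To first order in $x$, the function $\varphi=A_{ij}$ has equal sums over these three classes, for every $\Lambda'$.

By Proposition 4, $P_x(0)/Z^2\to0$ for all small $x$. So $\varphi$ is an even entire function vanishing at $0$, divided by $p$. By Lemma 1, $\varphi$ is bounded and $|\nabla\varphi|\le C/|k|$ on $\Omega$.

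We claim that such a function is constant. Let $v,v'$ be a basis of $\Lambda$, and take $\Lambda'$ generated by $rv$ and $r'v'$. Compare the two classes that are antiperiodic along $r'v'$, and let $r'\to\infty$. This gives

$$\sum_{l\ \mathrm{odd},\ l>0}\hat\varphi(lrv)=0\qquad\text{for all }r\ge1 .$$

The average of $\varphi$ over the line $k\cdot v=\theta$ has derivative $O(1+|\log|\theta||)$. This derivative is square integrable, so $\sum_l|\hat\varphi(lv)|<\infty$.

Inclusion–exclusion over the odd primes up to $y$ leaves only the term $l=1$ and terms with $l>y$. Letting $y\to\infty$ gives $\hat\varphi(rv)=0$. Every nonzero lattice vector has the form $rv$, so the claim follows.

Thus $A$ is constant. The same argument at second order in $x$ shows that $S_{ij}^2-S_{ii}S_{jj}$ is constant. It is zero, because $S(k_0)=0$. Summing over $i<j$ gives $\operatorname{tr}S^2=(\operatorname{tr}S)^2$.

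Finally, $PG_{ii}$ is the sum of the dimer terms containing the corner edge $i$. Rotation by $\pi$ permutes the corners and reverses $k$, so $\operatorname{tr}G$ is even in $k$. Then $\operatorname{tr}S$ is both even and odd, and vanishes. Hence $S=0$, and $G$ is constant. ∎

## 5. Decimation and the metric factor

We now allow complex $\beta$ near $\beta_c$. For a $\varrho$-invariant model, we renormalize $p$ so that $p(k)=p(0)+k^2+O(|k|^4)$.

Fix a unit vector $e$. When $p(0)$ is small, $p(i\zeta e)$ has exactly two small zeros $\zeta=\pm\mu$, with $\mu^2=p(0)+O(p(0)^2)$. Since $P(0)=Q_0^2$, we can choose the *mass* $\mu$ to be $Q_0$ times a nonvanishing analytic function that is positive for real $\beta$.

We shall keep track of three conditions.

- **(R1)** $|p|\le\Gamma$ for $|\operatorname{Im}k|\le1$, and $|p(k)-p(0)|\ge k^2/\Gamma$ for $k\in\Omega$.
- **(R2)** $\|G^0\|\le\Gamma$, and $\|(1+Y_gG^0)^{-1}\|\le\Gamma$ for all fillings $g$.
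- **(R3)** $N=p\,(G-G^0)$ satisfies $\|N\|\le\varepsilon$ for $|\operatorname{Im}k|\le1$.

In the next two lemmas $B$ is a large integer. Constants depend only on $\Gamma$ and $X$, unless marked with $B$.

**Lemma 6.** *Assume (R1) and $|B\mu|\le X$. Then, for some $c\ne0$ and all $|k|\le X$,*

$$\tilde p(k):=c\prod_{q\in\Lambda^*/B\Lambda^*}p\Big(\frac{k+q}B\Big)=\Phi_{B\mu}(k)+O(1/B).$$

*Proof.* Choose representatives $q\in B\Omega$, and a large constant $R_0$. Each factor with $|q|<R_0$ equals $B^{-2}[(k+q)^2+B^2\mu^2+O(B^{-2})]$.

Let $\kappa\in\Omega$ with $|\kappa|\ge R_0/B$. By (R1), the functions $\ell=\log p$ and $\ell_0=\log(\kappa^2+\mu^2)$ are analytic on a ball around $\kappa$ of radius proportional to $|\kappa|$. The derivatives of order $r\geq1$ of $\ell-\ell_0$ are $O(|\kappa|^{2-r})$.

For $|q|\ge R_0$, expand $\ell((q+k)/B)$ in $k$ and sum over $\varrho$-orbits. The odd terms cancel, and the quadratic term becomes $k^2\Delta\ell(q/B)/4B^2$. The higher terms differ from those of $\ell_0$ by $O(B^{-2}|q|^{-2})$, with sum $O(B^{-2}\log B)$.

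Up to a constant, the terms of $\ell_0$ give the product in (2). The tail of that product and the points on the boundary of $B\Omega$ contribute $O(1/B)$.

It remains to evaluate $B^{-2}\sum_q\Delta(\ell-\ell_0)(q/B)$. This is a Riemann sum of a bounded function with gradient $O(1/|\kappa|)$. It therefore equals $(2\pi)^{-2}\int\Delta(\ell-\ell_0)+O(1/B)$, the integral being over $\Omega\setminus\{|\kappa|<R_0/B\}$.

The flux of $\nabla\ell$ through $\partial\Omega$ vanishes by periodicity. That of $\nabla\ell_0$ is $4\pi+O(B^{-2})$, and the inner flux of $\nabla(\ell-\ell_0)$ is $O(B^{-2})$. So the sum is $-1/\pi+O(1/B)$, which supplies the factor $e^{-k^2/4\pi}$. ∎

**Lemma 7.** *Assume (R1)–(R3) and $|B\mu|\le X$, with $\varepsilon$ small depending on $B$. Fill the holes of the $B\times B$ cover arbitrarily, and mark the resulting quantities by a prime.*

*(a) Up to a constant factor, $P'(k)=\Phi_{B\mu}(k)+O(1/B)+O_B(\varepsilon)$ for $|k|\le X$.*

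*(b) Suppose the filling is $\varrho$-invariant, the hole at the origin stays empty, and $|B\mu|\le c_1$ for a small absolute constant $c_1$. Then*

$$\varepsilon'\le C\varepsilon\frac{\log B}B+O_B(\varepsilon^2),\qquad G'^0=G^0+O_B(\varepsilon),\qquad\mu'=B\mu+O_B(\varepsilon).$$

*Proof.* We may take $X\ge10$. By (7), $N(0)$ is antisymmetric. The product of $p$ with a $2\times2$ principal minor of $G-G^0$ is entire. It is $O(\varepsilon^2)$ on a small fixed circle in the complex line $\mathbb Ce$, and hence at $0$. Thus $N_{ij}(0)^2=O(\varepsilon^2|p(0)|)$. Cauchy's estimate then gives

$$\|N(\kappa)\|\le C\varepsilon(|\kappa|+|\mu|)\qquad(|\operatorname{Im}\kappa|\le\tfrac12).\tag{11}$$

Let $\mathcal U=\{|k|\le2X:|\Phi_{B\mu}(k)|\ge c\}$. For small $c$, compactness shows that every point with $|k|\le X$ is the centre of a complex disc whose boundary lies in $\mathcal U$. So a bound on $\mathcal U$ for an entire function extends to $|k|\le X$.

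Put $\kappa_q=(k+q)/B$. Before filling, the Green function between the holes $v$ and $v'$ of the cover is

$$\mathbf G_{vv'}(k)=B^{-2}\sum_qe^{i\kappa_q\cdot(v-v')}G(\kappa_q)=G^0\delta_{vv'}+\mathbf E_{vv'}(k).$$

On $\mathcal U$, (R1) and (11) give $\|G(\kappa_q)-G^0\|\le C\varepsilon B/(1+|q|)$. For $|q|\ge R_0$, the gradient of $G$ at $\kappa_q$ is $O(\varepsilon B^2/|q|^2)$. Summing over $q$, for $k,k'\in\mathcal U$ we obtain

$$\mathbf E_{vv'}(k)=O(\varepsilon),\qquad \mathbf E_{00}(k)-\mathbf E_{00}(k')=O(\varepsilon B^{-1}\log B).\tag{12}$$

By (8), $P'$ is proportional to $\tilde p\,\det(1+\mathbf T\mathbf E)$. Here $\mathbf T=(1+\mathbf YG^0)^{-1}\mathbf Y$ is block diagonal, and bounded by (R2). The product of $\tilde p$ with an $r\times r$ minor of $\mathbf E$ is entire. It is $O_B(\varepsilon^r)$ on $\mathcal U$, hence for $|k|\le X$. With Lemma 6, this proves (a).

In (b), $\mathbf Y$ vanishes at the origin. The off-diagonal blocks of $\mathbf G$ are $O(\varepsilon)$, so $G'=\mathbf G_{00}+O_B(\varepsilon^2)$ on $\mathcal U$. For small $c_1$ we have $k_0\in\mathcal U$. Now (12) gives the estimate for $G'^0$, and the estimate for $N'$ on $\mathcal U$. The latter extends to the strip, because $N'$ is entire and periodic.

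The argument for (11) also applies to the cover, and gives $\tilde p\,\mathbf E=O_B(\varepsilon(|k|+|\mu|))$. Thus $P'$ is proportional to $\tilde p+O_B(\varepsilon(|k|+|\mu|+\varepsilon))$.

Near zero, $\tilde p(i\zeta e)$ is $B^2\mu^2-\zeta^2$ times a function bounded away from zero. Setting $\zeta=\mu'$ gives

$$|\mu'^2-B^2\mu^2|\le C_B\,\varepsilon\,(|\mu|+|\mu'|+\varepsilon).$$

So $\mu'=\pm B\mu+O_B(\varepsilon)$. The plus sign follows by switching the fillings on continuously. ∎

**The iteration.** Choose $\Gamma$ so that the normalized functions $\Phi_m$ with $|m|\le c_1$ satisfy (R1) with $\Gamma/2$. By Lemmas 1 and 2 and Propositions 4 and 5, we may also require that $\mathcal G_n$ at $\beta_c$ satisfies (R1) and (R2) with $\Gamma/2$ for large $n$.

Next choose $B=b^{n_*}$ so large that errors $O(1/B)$ preserve (R1) and $C\log B/B\le\frac12B^{-3/4}$. From now on constants may depend on $B$.

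Take $\varepsilon_0$ small. By the two propositions, there is $n_0$ such that at $\beta_c$ we have (R3) with $\varepsilon_0/2$, and $|\mu|\le\varepsilon_0$, for all $n\ge n_0$. Put $\tau=\beta-\beta_c$. By continuity, at level $n_0$ all hypotheses of Lemma 7(b) hold on some disc $|\tau|\le\rho$.

Let $\mu_j(\tau)$ be the mass at level $n_j=n_0+jn_*$, and put $\varepsilon_j=\varepsilon_0B^{-3j/4}$. On any disc where $|\mu_i|\le c_1/B$ for all $i\le j$, Lemma 7(b) can be iterated. Condition (R2) persists because $\sum\varepsilon_j$ is small. We obtain analytic functions with

$$\mu_{j+1}=B\mu_j+e_j,\qquad|e_j|\le C\varepsilon_j,\qquad \mu_j=B^j\mu_0+\sum_{i<j}B^{j-1-i}e_i .\tag{13}$$

At $\tau=0$ every step is allowed and $\mu_j(0)\to0$. Solving (13) backwards gives $|\mu_j(0)|\le C\varepsilon_j$.

We show by induction that step $j$ is allowed on the disc $|\tau|\le\rho'B^{-j}$, provided $\rho'/\rho$ is small. Indeed, Schwarz's lemma applied to $\mu_0$ and to the earlier $e_i$ gives, on that disc,

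$$|\mu_j(\tau)-\mu_j(0)|\le C\rho'/\rho+C\sum_i\varepsilon_i .$$

Write a dot for $d/d\tau$. Cauchy's estimate gives $|\dot e_j(0)|\le C\varepsilon_jB^j/\rho'$. Hence, for some real $a$,

$$B^{-j}\dot\mu_j(0)=-a+O(\varepsilon_j/\rho').$$

On the same disc, the second-order Taylor remainder of $\mu_j$ is at most $CB^{-j}+C\sum_{i<j}\varepsilon_iB^{i-j}$, which tends to zero. Therefore

$$\mu_j(\tau)=-aB^j\tau+o(1)\qquad\text{uniformly for }|\tau|\le\rho'B^{-j}.\tag{14}$$

**The metric factor does not vanish.** Suppose $a=0$. Then $|\dot\mu_j(0)|\le C'B^{j/4}$.

We claim that step $j$ is then allowed on the larger disc of radius $r_j=\rho''B^{-2j/3}$, for small $\rho''$. The linear term of $\mu_j$ there is at most $C'\rho''$. By induction and (13), the remainder is at most

$$C(\rho''/\rho)^2B^{-j/3}+C\sum_{i<j}\varepsilon_iB^{(i-j)/3}.$$

Both are small, which proves the claim.

Now $|\dot e_i(0)|\le C\varepsilon_i/r_i=O(B^{-i/12})$. Since $a=0$, we conclude that

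$$\dot\mu_j(0)=-\sum_{i\ge j}B^{j-i-1}\dot e_i(0)\to0 .$$

By (1) and Lemma 7(a), $\delta$ is $\mu_j$ times a bounded analytic function on the disc of radius $r_j$. Hence $\dot\delta(0)=O(|\dot\mu_j(0)|+\varepsilon_j/r_j)\to0$.

This is impossible. For an increasing event $\mathcal A$, the random-cluster measure satisfies the Poincaré inequality [20, Theorem 1.1]

$$\operatorname{Var}(1_{\mathcal A})\le\sum_e\operatorname{Cov}(1_{\mathcal A},\omega_e).$$

It gives $-\dot W_\alpha\ge W_\alpha(1-W_\alpha)/\beta$.

We know that $\sum_\alpha W_\alpha\to1$. No $W_\alpha$ can approach $1$: two of the ratios $Z_h/Z$ would then tend to $0$ and the other two to $\frac12$, so some $Q_s/Z$ with $s\neq0$ would vanish, contrary to (6). By (3), $-\dot\delta(0)$ is therefore bounded away from zero.

Thus $a\ne0$. Since $\delta$ decreases with $\beta$, we have $a>0$.

**Proof of the Theorem.** Put $C_1=a\beta_c^2b^{-n_0}$, and let $C_1(T-T_c)b^n\to m$. Fix a large integer $n'$. Choose $j$ with $n'\le n-n_j<n'+n_*$, and put $B'=b^{n-n_j}$.

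For large $n'$ the temperature lies in the range of (14), so $B'\mu_j\to m$. The torus of $\mathcal G_n(g_n)$ is a $B'\times B'$ cover of that of $\mathcal G_{n_j}$, with its holes filled. Lemma 7(a) gives, up to a constant factor,

$$P=\Phi_m+O(b^{-n'})+o(1).$$

Now let $n'\to\infty$. If $m\ne0$, then $P(0)$ stays away from zero while the fillings are switched on, so $Q_0$ has the sign of $m$. Formula (1) fixes the normalization and gives the limits of $P/Z^2$ and $Q_s/Z$.

The convergence holds with derivatives, and $P$ is even and nonnegative. Hence $P/Z^2\ge ck^2$ on $\Omega$ for large $n$. By dominated convergence, the averages of $\log(P/Z^2)$ over $\Omega$ and over the lines $k\cdot v_2=0,\pi$ converge. With (F1), this gives the free energy.

On the $R$-fold cover, (1) gives

$$Z^+-Z^-=Q_{(\pi,0)}-Q_0,\qquad Z^++Z^-=Q_{(\pi,\pi)}+Q_{(0,\pi)} .$$

By (F1), $Q_{(\pi,\phi)}$ and $Q_{(0,\pi)}$ grow exponentially in $R$. The rates are half the averages of $\log P$ over the lines $k\cdot v_2=\phi$ and $k\cdot v_2=\pi$, respectively. This produces the integral in the formula for $1/\xi$.

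It remains to compare $Q_{(\pi,0)}-Q_0$ with $Q_{(\pi,0)}$. If $Q_0\le0$, they are comparable by (3). If $Q_0>0$, then

$$\frac{Q_0}{Q_{(\pi,0)}}=\prod_l\frac{1-z_l^R}{1+z_l^R},$$

where the $z_l$ are the roots of $P(z,1)$ in the unit disc. By Hurwitz's theorem and (2), the root of largest modulus is real and simple, and tends to $e^{-m/|v_2|}$. This produces the term $\max(m,0)/|v_2|$.

Finally, for $T<T_c$ some $\mathcal G_n$ is ordered, and hence so is the infinite lattice. To treat $T>T_c$, apply the result just proved with $g_n=g_{\lambda_*}$, enlarging $J_{\max}$. It shows that $\mathcal G_n(g_{\lambda_*})$ is disordered at $T_c+1/L$ for large $n$. By Lemma 3(b), so is the infinite lattice. ∎

## 6. Summary and Discussions

We have proved the zero-field Privman–Fisher hypothesis for Toeplitz lattices with ferromagnetic fillings of any strength. A single metric factor $C_1$ serves for the free energy, the twisted partition functions and the correlation length. It is finite and nonzero, so $\nu=1$ with no logarithmic correction to the scaling variable.

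At $m=0$ the correlation length is $4/\pi$ times the circumference, which is Cardy's value [21] for $\eta=1/4$. The Kac–Ward determinants of dual graphs are proportional [14], so the same scaling holds on the dual lattices.

For the half-hex tiling and its dual, this establishes with uniform coupling the kind of universality that Ref. [1] observed numerically for the Penrose lattice and its dual. No small parameter is assumed. One is generated by the telescoping bound (10), because holes that remained influential would be correlated with one another at every level.

Two parts of Ref. [1] are not reached here. We have not treated a magnetic field, so the order-parameter distribution and the factors $C_2$ and $C_3$ are not covered. Nor does the proof apply to the Penrose lattice itself. It relies on enclosing the lattice between periodic models that differ in one hole per period, whereas a Penrose tiling and its approximants differ along whole lines of tiles.
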